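\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\par\nobreak\noindent}

\begin{document}
\title[McShane's identity and Euler characteristics]
{McShane's identity and the Euler characteristic of the stabilizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tan, Wong and Zhang found necessary and sufficient conditions for McShane's
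identity to hold for an $\mathrm{SL}(2,\C)$ character of the punctured torus.
They also treated characters fixed by a cyclic group of mapping classes, for
which the sum over orbits is zero. We extend these results to an arbitrary
torsion-free group $H$ of mapping classes: the sum over $H$-orbits equals the
Euler characteristic of $H$ times the usual right hand side. For an
irreducible, non-dihedral character, this identity holds exactly when the
traces of simple curves form a discrete set and $H$ has finite index in the
stabilizer. We also prove the formula in every genus, under relative Bowditch
conditions and a non-degeneracy hypothesis.
\end{abstract}
\maketitle

\section{{\bf Introduction}}

The lengths of the simple closed geodesics on a cusped hyperbolic torus
satisfy McShane's identity
\[
\sum_\gamma\frac1{1+e^{l(\gamma)}}=\frac12 .
\]
McShane \cite{McS} and Mirzakhani \cite{Mir} extended it to other hyperbolic
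surfaces. Bowditch \cite{B2} and Tan, Wong and Zhang \cite{TWZ2} extended it
to complex representations. This paper is about the form it takes when the
representation has symmetries.

\medskip\noindent{\bf Conventions of Notation.}
Let $\Gamma$ be the fundamental group of a once-punctured oriented surface
$S$, let $k\in\Gamma$ go round the puncture, and let
$\rho:\Gamma\to\mathrm{SL}(2,\C)$. Put $\tau=\tr\rho(k)$ and $\mu=\tau+2$.
We always assume $\tau\ne2$. If $\tau\ne-2$, put $\nu=\cosh^{-1}(-\tau/2)$;
logarithms are principal, and identities between sums of logarithms are read
modulo $2\pi i$. If $\tau=-2$, put $\nu=1$; identities are then exact. Simple
closed curves are non-trivial and non-peripheral.

\begin{defn}
Let $\lambda(x)$ be the root of $\lambda+\lambda^{-1}=x$ with
$|\lambda|\ge1$, and with $\Im\lambda\ge0$ if $|\lambda|=1$. Set
\[
G(x,y)=\log\frac{\lambda(x)\lambda(y)+e^{\nu}}{\lambda(x)\lambda(y)+e^{-\nu}}
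\quad(\tau\ne-2),\qquad
G(x,y)=\frac2{1+\lambda(x)\lambda(y)}\quad(\tau=-2),
\]
and $\hh(x)=G(x,x)$.
\end{defn}

First let $S$ be the torus. Let $\Omega$ be the set of isotopy classes of
simple closed curves, and let $\phi:\Omega\to\C$ be the trace function of
$\rho$. Write $\Omega(2)=\{X:|\phi(X)|\le2\}$.

\begin{thm}[{\cite[Theorem 1.6]{TWZ1}; \cite{AMS1} for $\tau=-2$}]\label{old}
The identity $\sum_{X\in\Omega}\hh(\phi(X))=\nu$ holds, with absolute
convergence, if and only if $\phi$ takes no value in $(-2,2)$ and $\Omega(2)$
is finite.
\end{thm}

These conditions fail whenever $\phi$ has an infinite stabilizer in
$\mathrm{PSL}(2,\Z)$, and one then sums over orbits. For a cyclic group the
answer is $0$: see \cite{B1,TWZ2} for a hyperbolic generator and
\cite[Theorem 1.9]{TWZ1} for a parabolic one. Larger stabilizers were set
aside in \cite{TWZ1}. For the holonomy of a hyperbolic two-bridge link, whose
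stabilizer is non-elementary, Lee and Sakuma \cite{LS} obtained the answer
$-1$. Our first theorem shows that $1$, $0$ and $-1$ are Euler
characteristics, and determines when such an identity holds.

Call $\phi$ \emph{dihedral} if it vanishes on two curves which meet once.
Following \cite{TWZ3}, call $\phi$ \emph{discrete} if $\phi(\Omega)$ has no
accumulation point in $\C$.

\begin{thm}\label{A}
Suppose that $\phi$ is not dihedral and is fixed by a torsion-free subgroup
$H<\mathrm{PSL}(2,\Z)$. Let $\Omega_H\subset\Omega$ consist of the classes
with trivial stabilizer in $H$. The following are equivalent.
\begin{itemize}
\item[(a)] $H$ is finitely generated and the series in \eqref{main} converges
absolutely.
\item[(b)] $\phi(X)\notin(-2,2)$ for all $X\in\Omega_H$, and $\Omega(2)/H$ is
finite.
\item[(c)] $\phi$ is discrete and $H$ has finite index in its stabilizer.
\end{itemize}
When they hold,
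\begin{equation}\label{main}
\sum_{[X]\in\Omega_H/H}\hh(\phi(X))=\chi(H)\,\nu .
\end{equation}
\end{thm}

Here $H$ is free, so $\chi(H)=1-\operatorname{rank}H$. Theorem \ref{old} is
the case $H=1$. Dihedral characters are true exceptions (Example
\ref{dihedral}). Condition (c) gives the following at once.

\begin{cor}\label{cor}
Suppose that $\phi$ is not dihedral, and either takes values in the integers
of an imaginary quadratic field, or comes from a representation into a
geometrically finite Kleinian group. Then \eqref{main} holds for every
torsion-free subgroup $H$ of finite index in the stabilizer of $\phi$.
\end{cor}

Now let $S$ have any genus $g\ge1$. Let $\cA$ be the set of isotopy classes of
oriented essential simple arcs from the puncture to itself. A neighbourhood of
$a\in\cA$ and the puncture is a pair of pants $P_a$. Put $G(a)=G(x,y)$, where
$x,y$ are the traces of the two cuffs of $P_a$.

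\begin{defn}
We call $\rho$ \emph{admissible} if no simple closed curve has trace $\pm2$,
if $\rho$ is irreducible on every essential embedded pair of pants, and if,
when $\tau\neq-2$, the commutator traces of generating pairs of the groups
$\pi_1(P_a)$ are bounded away from $2$.
\end{defn}

\begin{thm}\label{B}
Let $\rho$ be admissible, and let $H$ be a torsion-free group of mapping
classes fixing its character. Suppose that
\begin{itemize}
\item[(i)] if a simple closed curve has trace in $(-2,2)$, then $H$ contains a
non-trivial power of the Dehn twist about it;
\item[(ii)] for each $L$, the pants decompositions all of whose curves have
$|\tr\rho|\le L$ form finitely many $H$-orbits.
\end{itemize}
Then $H$ and the stabilizers $H_a$, $a\in\cA$, are of type FP, and
\begin{equation}\label{maing}
\sum_{[a]\in\cA/H}\chi(H_a)\,G(a)=2\chi(H)\,\nu .
\end{equation}
The series converges absolutely, with or without the weights $\chi(H_a)$.

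Conversely, suppose that $H$ has finite index in the stabilizer and that the
translation lengths of simple closed curves have a positive lower bound. Then
absolute convergence of $\sum_{\cA/H}G(a)$ implies {\rm(i)} and {\rm(ii)}.
\end{thm}

Here $\chi$ is the alternating sum of the Betti numbers. Quasifuchsian groups
and fibre groups of cusped hyperbolic manifolds, where $H$ is trivial or
cyclic, were treated by Akiyoshi, Miyachi and Sakuma \cite{AMS2}. In Theorem
\ref{B} the representation need not be discrete or faithful, and $H$ is not
assumed to be finitely generated.

\begin{rmk}
Theorem \ref{B} is less complete than Theorem \ref{A}. It excludes accidental
parabolics and degenerate pairs of pants, and we prove the converse only under
the stated bound on lengths.
\end{rmk}

Let us describe the proofs. For Theorem \ref{A} we use the edge weights and
branch sums of \cite{B2,TWZ2,TWZ1}. We extend the weights across their poles
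and sum them over a finite quotient graph. The link between discreteness and
large stabilizers goes back to \cite{TWZ3}.

In higher genus there is no tree, and we compute $\chi(H)$ as a Lefschetz
number on Harer's complex of arc systems \cite{Har}. We compose two chain
maps. One moves an arc system along a ray from the puncture. It is the surgery
of Hatcher and Mosher \cite{Hat,Mos}, written as a discrete flow in the sense
of Forman \cite{For}. The other returns the system to a cocompact set, by
means of hyperbolic surfaces which dominate $\rho$ and realize the arcs.
Taking moduli of complex coordinates to obtain such surfaces is an idea found
in \cite{GS}. Only realized arcs contribute to the trace, so a count of
Birman--Series type \cite{BS} lets us pass to the limit. A related appearance
of $\chi(H)$, for actions on boundaries, is in \cite{EM}.

\section{{\bf Generalized Markoff maps and arcs}}

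\subsection*{The torus}
View $\Omega$ as the set of complementary regions of the trivalent tree
$\Sigma$ dual to the Farey tessellation, and write $x=\phi(X)$, and so on.
The notation $\vec e=(X,Y;W\to Z)$ means that the edge is $X\cap Y$, with $W$
at its tail and $Z$ at its head. Then
\[
x^2+y^2+z^2-xyz=\mu,\qquad z+w=xy .
\]
Let $\Omega^-(\vec e)$ be the set of regions, other than $X$ and $Y$, on the
tail side of $\vec e$. Put $q=e^\nu$, $s(x)=x\sqrt{1-\mu/x^2}$ and
$N(\vec e)=xy+(q-1)z$. For $x,y\ne0,\pm\sqrt\mu$ the \emph{edge weight} is
\[
\psi(\vec e)=\log\frac{N(\vec e)}{s(x)s(y)}\quad(\mu\ne0),\qquad
\psi(\vec e)=\frac z{xy}\quad(\mu=0).
\]
We use the following facts from \cite{B2,TWZ2} and \cite[\S3]{TWZ1}.

\smallskip\noindent(M1) Let $Y_n$, $n\in\Z$, be the consecutive neighbours of
$X$. If $x\ne\pm2$, then $y_n=A\lambda(x)^n+B\lambda(x)^{-n}$ with
$AB=(x^2-\mu)/(x^2-4)$. If $x=\pm2$, then $|y_n|$ grows linearly. So $y_n$ is
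bounded if $x\in(-2,2)$, and $|y_n|\to\infty$ as $|n|\to\infty$ if
$x\notin(-2,2)$ and $x^2\ne\mu$.

\smallskip\noindent(M2) The union of the regions in $\Omega(2)$ is connected.
If $|x|,|y|>2$ and $|z|\le|w|$, then $\Omega^-(\vec e)$ does not meet
$\Omega(2)$.

\smallskip\noindent(M3) Where the weights are defined,
\begin{equation}\label{rel}
\psi(\vec e)+\psi(-\vec e)=\nu,\qquad
\psi(\vec e_1)+\psi(\vec e_2)+\psi(\vec e_3)=\nu ,
\end{equation}
where the $\vec e_i$ are the three edges pointing to a vertex.

\smallskip\noindent(M4) There is a function $\hat\hh$, with $2\hat\hh=\hh$,
having the following property. Suppose $\phi^2\ne\mu$ on
$\{X,Y\}\cup\Omega^-(\vec e)$. Suppose also that either $|x|,|y|>2$ and
$|z|\le|w|$, or $x\notin(-2,2)$ and $\vec e$ lies outside a sufficiently long
segment of $\partial X$ and points towards it. Then
\begin{equation}\label{branch}
\psi(\vec e)=\hat\hh(x)+\hat\hh(y)+\sum_{U\in\Omega^-(\vec e)}\hh(\phi(U)),
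\end{equation}
with absolute convergence. This is \cite[Theorem 3.8, Proposition 3.9]{TWZ1};
for $\mu=0$ see \cite{B2,AMS1}.

\smallskip
The next lemma removes the poles of $\psi$. Special cases underlie
\cite[Lemma 3.13]{TWZ1} and \cite{LS}.

\begin{lem}\label{weights}
If $\phi$ is not dihedral, then $\psi$ extends to all directed edges so as to
satisfy \eqref{rel} and be invariant under the stabilizer of $\phi$.
\end{lem}

\begin{proof}
Let $\mu=0$. If $x=0$, then $y_{n+1}=\pm iy_n\ne0$. Give both directions of
each edge of $\partial X$ the weight $1/2$. The third edge pointing to a
vertex of $\partial X$ has weight $0$, so \eqref{rel} holds.

Let $\mu\ne0$, so that $\mu=2-q-q^{-1}$ and $q\ne\pm1$. Put
$s(0)=\sqrt{-\mu}$ and $s(\pm\sqrt\mu)=1$. Define $\psi(\vec e)$ by the same
formula as before if $N(\vec e)\ne0$, and as $\nu-\psi(-\vec e)$ otherwise.
By (M3) and continuity,
\[
N(\vec e)N(-\vec e)=q(x^2-\mu)(y^2-\mu),\qquad
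\prod_iN(\vec e_i)=q(x^2-\mu)(y^2-\mu)(z^2-\mu).
\]
This gives \eqref{rel} away from regions $X$ with $x^2=\mu$.

For such an $X$ put $\omega=(1-q)/x$. Then $\omega^2=-q$ and
$\omega+\omega^{-1}=x$. By (M1) we may index the neighbours so that
$y_{n+1}=\omega y_n\ne0$. Let $\vec e_n$ be $X\cap Y_n$ directed towards
$Y_{n+1}$. Then $N(\vec e_n)=(1+q)xy_n\ne0$ and $N(-\vec e_n)=0$. So the
definition makes sense, and the first relation holds. Let $\vec\varepsilon$ be
$Y_n\cap Y_{n+1}$ directed towards $X$. The second relation at its head reads
\[
e^{\psi(\vec\varepsilon)}=e^{\psi(\vec e_{n+1})-\psi(\vec e_n)}
=\omega\,s(y_n)/s(y_{n+1}).
\]
As $N(\vec\varepsilon)=\omega(y_n^2-\mu)$, this holds if $y_n^2\ne\mu$. If
$y_n^2=\mu$, then $N(-\vec\varepsilon)=(1+q)\omega\mu$ and
$s(y_{n+1})^2=-(1+q)\mu$. Hence
$e^{\psi(\vec\varepsilon)}=q\,s(y_{n+1})/N(-\vec\varepsilon)
=\omega/s(y_{n+1})$, as required.
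\end{proof}

\subsection*{Arcs in any genus}
Fix a cusped hyperbolic structure on $S$ in which $k$ acts by $z\mapsto z+1$.
Identify $r\in\R$ with the vertical geodesic from $\infty$ to $r$. Then
$\cA\subset\R/\Z$, and mapping classes act on this circle. If $u\in\R$
represents an arc $a$, define $\alpha_u,\beta_u\in\Gamma$ by
\[
\alpha_u\infty=u,\qquad \alpha_u^{-1}\infty\in(u-1,u),\qquad
\beta_u=\alpha_uk^{-1}.
\]
They represent the cuffs of $P_a$. Their attracting fixed points $u^-<u<u^+$
are simple rays. We recall from \cite{McS} that the \emph{gaps} $(u^-,u^+)$
are disjoint. A non-simple ray lies in the gap of the arc, suitably oriented,
which follows it to its first self-intersection and returns along its initial
part.

Fix a free basis of $\Gamma$. For $u\in[0,2]$ let $|u|$ be the word length of
$\alpha_u$, and put $|a|=|u|$ for the lift in $[0,1)$. A simple geodesic stays
in a fixed compact set, apart from its ends in the cusp. So it fellow-travels
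the orbit points given by the prefixes of its reduced word, and $|a|$ is
comparable to the truncated length of $a$. The number of arcs with $|a|\le n$
is polynomial in $n$. Below, $c$ and $C$ are positive constants which may
change from line to line.

\begin{lem}\label{short}
Let $0\le u<v\le2$ represent arcs, with $v\le u+1$. Then $(u,v)$ contains an
arc. If $m$ is the least length of such an arc, the infinite words $u^+$ and
$v^-$ have a common prefix of length at least $cm-C$.
\end{lem}

\begin{proof}
Equality $u^+=v^-$ would give $\beta_u=\alpha_v$ and so $u=v$. Thus
$\epsilon=v^--u^+>0$. The point $u^++i\epsilon$ projects into a fixed compact
set. So some cusp $u'\in(u^+,v^-)$ has its horoball within bounded distance of
that point. The geodesic $u'$ stays near $u^+$ down to height $\epsilon$, and
has truncated length at most $\log(1/\epsilon)+C$. Either it is simple, or it
lies in the gap of an arc of truncated length at most $2\log(1/\epsilon)+C$.
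This arc lies in $(u,v)$ because gaps are disjoint. Hence
$m\le C\log(1/\epsilon)+C$. Finally, the simple rays $u^+$ and $v^-$ are
within distance $1$ down to height $\epsilon$.
\end{proof}

A \emph{step function} is an integer combination of indicator functions of
points of $\cA$ and of intervals in $\R/\Z$ with endpoints in $\cA$. The next
lemma supplies the analogue of the edge weights. We write $\psi(I)$ for
$\psi(1_I)$.

\begin{lem}\label{measure}
Let $\rho$ be admissible and fixed by $H$. There is an additive $H$-invariant
function $\psi$ on step functions, with values in $\C/2\pi i\Z$ {\rm(}in $\C$
if $\tau=-2${\rm)}, such that $\psi(1)=2\nu$ and $\psi(\{a\})=G(a)$.
\end{lem}

\begin{proof}
Conjugate so that $K=\rho(k)=\operatorname{diag}(\kappa,\kappa^{-1})$ with
$\kappa=-e^\nu$. If $\tau=-2$, take instead
$K=-\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\kappa=-1$. Put $M=\rho(\alpha_u)$, $\lambda=\lambda(\tr M)$,
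$\lambda'=\lambda(\tr MK^{-1})$ and $z(u)=M\infty$. The fixed points of $M$
and $MK^{-1}$ belonging to $\lambda$ and $\lambda'$ are
\begin{equation}\label{fixed}
z(u^-)=z(u)-\frac1{\lambda M_{21}},\qquad
z(u^+)=z(u)-\frac{\kappa}{\lambda'M_{21}} .
\end{equation}
By irreducibility, $M_{21}\ne0$ and neither point is fixed by $K$. If
$\tau\ne-2$, solving for $M_{22}$ in terms of the two traces gives
\[
z(u^-)=\frac{(\kappa\lambda-\lambda')(\kappa-1/(\lambda\lambda'))}
{(\kappa^2-1)M_{21}},\qquad
z(u^+)=\frac{\kappa(\kappa\lambda-\lambda')(1-\kappa/(\lambda\lambda'))}
{(\kappa^2-1)M_{21}} .
\]
So $\log(z(u^+)/z(u^-))=G(a)$. If $\tau=-2$, then
$2M_{21}=(\lambda+\lambda')(1+1/(\lambda\lambda'))$, so
$z(u^+)-z(u^-)=G(a)$.

Let $Z=\log z$ in the first case and $Z=z$ in the second. Define
\[
\psi(\{u\})=Z(u^+)-Z(u^-),\qquad \psi((u,v))=Z(v^-)-Z(u^+).
\]
This is additive, and $\psi(1)=2\nu$ since $K$ translates $Z$ by $2\nu$. An
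element of $H$ lifts to an automorphism of $\Gamma$ fixing $k$. This
conjugates $\rho$ by a matrix commuting with $K$, so it also translates $Z$.
\end{proof}

\section{{\bf Proofs of Theorems}}

\noindent{\bf Proof of Theorem \ref{A}.}
The group $H$ acts freely on $\Sigma$. By the pigeonhole principle, if
$X\in\Omega_H$ then each $H$-orbit of vertices meets $\partial X$ in a finite
set. Note also that $\hh(x)\to0$ only when $x\to\infty$.

\smallskip
(a)$\Rightarrow$(b). A finitely generated $H$ has finitely many cusps, so
$(\Omega\setminus\Omega_H)/H$ is finite. The terms of the series tend to
zero, so
\begin{equation}\label{proper}
\{X:|x|\le L\}/H\ \text{ is finite for every }L .
\end{equation}
If $x\in(-2,2)$, the neighbours of $X$ therefore lie in finitely many orbits.
Some invariant subtree with finite quotient meets all of them. It contains
$\partial X$, so $X\notin\Omega_H$.

\smallskip
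(b)$\Rightarrow$(a) and \eqref{main}. If $\Omega(2)$ is empty, Theorem
\ref{old} applies and forces $H=1$. So assume it is not empty. If
$X\notin\Omega_H$, then $y_n$ is periodic and not identically zero, so
$x\in(-2,2)$ by (M1). If $X\in\Omega_H$, then $x^2\ne\mu$. Otherwise
$x\notin[-2,2]$ and $y_n$ is a non-zero geometric progression, which takes
infinitely many values of modulus at most $2$.

For $X\in\Omega(2)$ choose $J(X)\subset\partial X$ equivariantly as follows.
If $X\notin\Omega_H$, take all of $\partial X$. Otherwise take a finite
segment which is long enough for (M4) and contains every edge shared with
another member of $\Omega(2)$. By (M2), $T=\bigcup J(X)$ is a subtree, and by
(b) the graph $T/H$ is finite. So $H$ is finitely generated and
$\chi(H)=\chi(T/H)$.

Let $C(T)$ be the set of directed edges which meet $T$ only at their heads.
Sum the second relation of Lemma \ref{weights} over the vertices of $T/H$, and
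subtract the first relation for each edge of $T/H$. We get
\begin{equation}\label{finite}
\sum_{\vec e\in C(T)/H}\psi(\vec e)=\chi(H)\,\nu .
\end{equation}
Formula \eqref{branch} applies to each $\vec e\in C(T)$. If $\vec e$ lies on a
member of $\Omega(2)$, this follows from the choice of $J$. Otherwise
$\Omega(2)$ is on its head side, and (M2) applied to $-\vec e$ gives
$|z|\le|w|$.

A region of $\Omega_H$ disjoint from $T$ lies in exactly one
$\Omega^-(\vec e)$. A region of $\Omega_H$ which meets $T$ does so in a
finite segment or a vertex, so it contains exactly two edges of $C(T)$.
Regions outside $\Omega_H$ occur in neither way. Substituting \eqref{branch}
in \eqref{finite} gives \eqref{main}, with absolute convergence.

\smallskip
(a),(b)$\Rightarrow$(c). By \eqref{proper}, $\phi$ is discrete. By
\eqref{proper} and (M1), the vertices whose three values have modulus at most
$L$ form finitely many $H$-orbits. The stabilizer of $\phi$ preserves this set
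and has finite vertex stabilizers. So $H$ has finite index in it.

\smallskip
(c)$\Rightarrow$(b). The group $\mathrm{PSL}(2,\Z)$ is transitive on directed
edges, and $\phi$ is determined by one ordered triple of values. So by (c) the
vertices with values bounded by $L$ form finitely many $H$-orbits. If
$x\in(-2,2)$, all vertices of $\partial X$ are of this kind for some $L$, so
$X\notin\Omega_H$. If $\Omega(2)$ has more than one member, each has a
neighbour in $\Omega(2)$. It therefore contains a vertex whose values are
bounded in terms of $\mu$. Hence $\Omega(2)/H$ is finite. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{B}.}
Assume (i) and (ii), and normalize $\rho$ as in Lemma \ref{measure}.

A \emph{system} $\sigma$ is a set of disjoint, non-isotopic, unoriented arcs
which cut $S$ into ideal polygons. Its degree is $6g-3$ minus the number of
its arcs, and $|\sigma|$ is the largest $|a|$ over both orientations of its
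arcs. The ends of $\sigma$ divide $\R/\Z$ into points and open intervals. We
call all of these its \emph{pieces}, and the intervals its \emph{corners}. For
a piece $I$, let $m(I)$ be the least length of an arc in $I$.

Let $\cC$ be the graded group generated by ordered systems, alternating in the
order, with
\[
\partial\sigma=\sum_d(d,\sigma),
\]
where $d$ runs over the diagonals of the polygons of $\sigma$. This is the
cellular chain complex of Harer's contractible spine \cite{Har}. So it is a
free $\Z H$-resolution of $\Z$. We write $\langle\,\cdot\,,\sigma\rangle$ for
the coefficient of $\sigma$.

\step{Step 1. Dominating surfaces.}
Let $\cT$ be the Teichm\"uller space of $S$ with boundary length
$\log|\kappa|$, or with a cusp if $|\kappa|=1$. Let $e_1=(1,0)^t$. Let
$\tilde\cT$ be the space of the corresponding holonomies
$R:\Gamma\to\mathrm{PSL}(2,\R)$ with $R(k)e_1=\pm|\kappa|^{1/2}e_1$, modulo
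conjugation by matrices fixing $e_1$. It is a line bundle over $\cT$. Put
$p_\gamma=R(\gamma)e_1$, $v_\gamma=\rho(\gamma)e_1$ and
\[
\Lambda_R(\gamma,\gamma')=|\det(p_\gamma,p_{\gamma'})|,\qquad
\Lambda_\rho(\gamma,\gamma')=|\det(v_\gamma,v_{\gamma'})|^{1/2}.
\]
A lift of an arc $a$ joins two cosets of $\langle k\rangle$, and we realize it
by the geodesic from $[p_\gamma]$ to $[p_{\gamma'}]$. On it $\Lambda_\rho>0$,
by irreducibility. The number $t_a(R)=\log(\Lambda_R/\Lambda_\rho)$ depends
only on $a$ and $R$.

For every triangulation, the $t_a$ of its arcs are global coordinates on
$\tilde\cT\cong\R^{6g-3}$. Up to constants they are logarithms of Penner's
lambda lengths, and the shear coordinates are affine functions of them
\cite{Pen,FG}. An automorphism lifting $\theta\in H$ multiplies $\Lambda_\rho$
by a constant. So the action of $H$ on $\cT$ lifts to an
orientation-preserving action on $\tilde\cT$ with
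$t_{\theta a}(\theta R)=t_a(R)$. Define
\[
F_\sigma=\{R\in\tilde\cT:\ t_a=0\text{ for }a\in\sigma,\ \
t_d\ge0\text{ for all diagonals }d\text{ of }\sigma\}.
\]

\begin{lem}\label{dom}
$F_\sigma$ is a compact manifold with corners, of dimension $\deg\sigma$,
whose boundary faces are the $F_{(d,\sigma)}$. For $R\in F_\sigma$ there is a
$\rho$-equivariant map $f$, from the convex hull of the limit set of $R$ to
$\mathbf H^3$, with
\[
d(fx,fy)\le2d(x,y)+C,\qquad C=C(g).
\]
It maps each lifted arc $([p_\gamma],[p_{\gamma'}])$ of $\sigma$ onto the
geodesic $([v_\gamma],[v_{\gamma'}])$ at speed $2$.
\end{lem}

\begin{proof}
For four cyclically ordered vertices, $\Lambda_R$ satisfies Ptolemy's relation
\[
\Lambda_{13}\Lambda_{24}=\Lambda_{12}\Lambda_{34}+\Lambda_{14}\Lambda_{23}.
\]
By the Pl\"ucker relation, $\Lambda_\rho$ satisfies it with $\le$. Because of
the square root, the inequality is strict if all terms are positive.

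We claim that $\Lambda_\rho\le\Lambda_R$ on all pairs of vertices when
$R\in F_\sigma$. Use induction on the number of lifted arcs of $\sigma$ which
cross the pair $13$. If there are none, this is the definition. If $24$ is
one, then $\Lambda_\rho=\Lambda_R$ on $24$, and the four sides cross fewer
arcs. Comparing the two relations proves the claim. In particular
$F_{(d,\sigma)}=F_\sigma\cap\{t_d=0\}$.

By strictness, $t_d$ cannot vanish on two crossing diagonals. So the $t_d$
which vanish at a point belong to one coordinate system, and $F_\sigma$ is a
manifold with corners. In a polygon with vertices $0,\dots,n-1$, we have
\[
\frac{\Lambda_{1,n-1}}{\Lambda_{01}\Lambda_{0,n-1}}
=\sum_{j=1}^{n-2}\frac{\Lambda_{j,j+1}}{\Lambda_{0j}\Lambda_{0,j+1}},\qquad
\Lambda_{i,j+1}\Lambda_{j-1,j}\le\Lambda_{ij}\Lambda_{j-1,j+1}
\]
for $\Lambda=\Lambda_R$. The sides are fixed and the diagonals are bounded
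below. The first formula bounds from above the diagonals which cut off one
vertex, and the second then bounds the rest. So $F_\sigma$ is compact.

Regard points of $\mathbf H^2$ and $\mathbf H^3$ as unimodular Euclidean and
Hermitian norms. Two norms at distance $d$ differ by a factor of at most
$e^{d/2}$, and this is attained. Let $x$ lie on a lifted arc with vertices
$1,2$, so that $p_1\perp p_2$ at $x$. Let $fx$ be the norm with $v_1\perp v_2$
and $\|v_i\|_{fx}=\|p_i\|_x^2$. It is unimodular because $t_a=0$, and it moves
at speed $2$. For any vertex $3$ write $p_3=b_1p_1+b_2p_2$ and
$v_3=b_1'v_1+b_2'v_2$. The claim gives $|b_i'|\le b_i^2$, so
$\|v_3\|_{fx}\le\|p_3\|_x^2$. If $y$ lies on a lifted arc with vertices $3,4$,
it follows that
\[
\|v_i\|_{fx}\le e^{d(x,y)}\|v_i\|_{fy}\qquad(i=3,4).
\]
These vectors are orthogonal at $fy$, so $d(fx,fy)\le2d(x,y)+\log2$. Every
point of the hull is within $C(g)$ of a lifted arc. Extend $f$ by choosing
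such nearby points equivariantly.
\end{proof}

\step{Step 2. Compactness.}
We use two consequences of Lemma \ref{dom}. Translation lengths satisfy
$l_\rho\le2l_R$. Also, fix finitely many elements on which $\rho$ is
irreducible. If they move $x$ a bounded distance, then $fx$ lies in a bounded
set, since otherwise they would have a common fixed point at infinity.

\begin{lem}\label{compact}
There is a compact $\cK\subset\cT$ such that every $F_\sigma$ projects into
$H\cK$.
\end{lem}

\begin{proof}
Let $R\in F_\sigma$. By Bers's theorem it has a pants decomposition of bounded
length. By (ii), after applying an element of $H$, this belongs to a fixed
finite list. We bound the Fenchel--Nielsen coordinates of $R$.

If a cuff $\gamma$ is loxodromic for $\rho$, then
$l_R(\gamma)\ge l_\rho(\gamma)/2$. Suppose it is elliptic for $\rho$ and short
for $R$. In the two lifted pairs of pants adjacent to its axis, take points
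$x_1,x_2$ near the boundary of the collar which are moved boundedly by fixed
generators of the two pants groups. Then $fx_1$ and $fx_2$ are bounded, and so
are their orbits under $\rho(\gamma)$. Some lifted arc of $\sigma$ crosses the
collar, entering near $\langle\gamma\rangle x_1$ and leaving near
$\langle\gamma\rangle x_2$. Since $f$ doubles distances along it, the width of
the collar is bounded. So all cuff lengths lie in a compact subset of
$(0,\infty)$.

For each cuff $\gamma$ fix a curve $\delta$ which crosses it minimally and
misses the other cuffs. Some twist $T_\gamma^n\delta$ has bounded $R$-length,
and hence bounded trace. If $\gamma$ is elliptic, we can make $n$ bounded by
(i). If $\rho(\gamma)=\operatorname{diag}(\lambda,\lambda^{-1})$ with
$|\lambda|>1$, the trace has one of the forms
\[
M_{11}\lambda^n+M_{22}\lambda^{-n},\qquad
M_{21}M'_{12}\lambda^{2n}+M_{12}M'_{21}\lambda^{-2n}+\text{const}.
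\]
The first occurs if $\delta$ crosses once, with $M=\rho(\delta)$. The second
occurs if it crosses twice, with $M,M'$ generators of the adjacent pants
groups. The displayed entries are non-zero by irreducibility of these groups.
So $n$ is bounded here too, and the twist coordinates are bounded.
\end{proof}

\step{Step 3. A chain map of finite rank.}
We now turn the manifolds $F_\sigma$ back into chains.

\begin{lem}\label{Phi}
There is an $H$-equivariant chain map $\Phi:\cC\to\cC$, inducing the identity
on $\Z$, whose image involves only the orbits of a finite set $\cS$ of
pairwise inequivalent systems. Call $\eta$ \emph{good} if
$\langle\Phi\eta,\sigma\rangle\ne0$ for some $\sigma\in\cS$. Then the
projection of $F_\eta$ meets a fixed compact subset of $\cT$, and
\[
|\langle\Phi\eta,\sigma\rangle|\le C|\eta|^C .
\]
\end{lem}

\begin{proof}
Co-orient $F_\sigma$ by the ordered functions $t_a$, $a\in\sigma$. By Lemma
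\ref{dom}, $\partial F_\sigma=\sum_dF_{(d,\sigma)}$. Here and below we absorb
signs which depend only on the degree.

Embed $\cT$ properly in Euclidean space by the squared traces of finitely many
curves, and let $Q$ be their sum. Let $P$ be a polynomial of degree $n$ in
these coordinates, so close to $Q^n$ that $Q^n/2\le P\le2Q^n$. For
$\theta\in H$ put
\[
W_\theta=\{R:P(\theta^{-1}R)\le P(\theta'^{-1}R)\text{ for all }\theta'\in H\}.
\]
If $R\in W_\theta$, then $Q(\theta^{-1}R)\le4Q(R)$. So $W_\theta$ meets $\cK$
only for $\theta$ in a finite set $E$ independent of $n$ and $P$. Take
$n\ge|E|$. Since $H$ acts freely, the values of $P$ at up to $|E|$ points of
an orbit can be varied independently. By Sard's theorem we may choose $P$ so
that all the equations
\begin{equation}\label{vor}
P(\theta_0^{-1}R)=\dots=P(\theta_j^{-1}R),\qquad j<|E|,\quad
\theta_i\text{ distinct},
\end{equation}
are transverse on all the spaces $\{t_a=0:a\in\sigma\}$.

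Send a system $\eta$ of degree $j$ to the sum of the simplices
$[\theta_0,\dots,\theta_j]$, each counted with the signed number of points of
$F_\eta\cap W_{\theta_0}\cap\dots\cap W_{\theta_j}$. The target is the
oriented chain complex of the full simplex on $H$, which is another free
resolution of $\Z$. This is a chain map, as one sees by counting the endpoints
of the compact one-manifolds
$F_\eta\cap W_{\theta_0}\cap\dots\cap W_{\theta_{j-1}}$. It preserves
augmentations, since $F_\eta$ is a point when $\eta$ is a triangulation.
Compose it with any map of resolutions back to $\cC$, and call the result
$\Phi$.

By Lemma \ref{compact}, only translates of subsets of $E$ occur as simplices.
This gives $\cS$. Only finitely many of these simplices contribute to a member
of $\cS$, and each $W_\theta\cap H\cK$ is compact. This gives the assertion
about $F_\eta$.

Finally, complete $\eta$ to a triangulation, which has size at most $C|\eta|$.
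In its coordinates, the squared trace of a fixed curve is a Laurent polynomial
in the $e^{t_a}$ of degree at most $C|\eta|$. Indeed the holonomy is a product
of one shear matrix for each crossing \cite{FG}. B\'ezout's theorem bounds the
number of transverse solutions of \eqref{vor} by $C|\eta|^C$.
\end{proof}

\step{Step 4. Estimates for good systems.}
Call an arc good if it belongs to a good system. Let $|\psi(I)|$ denote the
least modulus of a representative of $\psi(I)$.

\begin{lem}\label{decay}
If $I$ is a piece of a good system and $m(I)$ is large enough, then
$|\psi(I)|\le Ce^{-c\,m(I)}$. Each $H$-orbit contains only finitely many good
arcs.
\end{lem}

\begin{proof}
Let $u\in[0,2]$ represent a good arc, and let $w_i$ be the prefix of
$\alpha_u$ of length $i$. Choose $R$ in the compact set of Lemma \ref{Phi},
and a base point $x_0$ moved boundedly by the generators. The lifted arc
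passes near the points $R(w_i)x_0$, in order and at linear speed, with uniform
constants. Apply $f$, and let $o=(0,1)$ in the upper half-space. We obtain:
\begin{itemize}
\item[($*$)] the points $\rho(w_i)o$ lie within $C$ of the vertical geodesic
over $z(u)$, and their heights satisfy $y_j/y_i\le Ce^{-c(j-i)}$ for $i\le j$.
\end{itemize}
In particular $z(u)$ is bounded. If the words of two good arcs $u,v$ share a
prefix of length $n$, then $|z(u)-z(v)|\le Ce^{-cn}$. For $M=\rho(\alpha_u)$,
the geodesic from $M^{-1}\infty$ to $\infty$ passes near $o$, so
$M_{22}/M_{21}$ is bounded. The height of $Mo$ is
$(|M_{21}|^2+|M_{22}|^2)^{-1}$. Hence $|M_{21}|\ge ce^{c|u|}$, and
\eqref{fixed} gives
\begin{equation}\label{half}
|z(u^\pm)-z(u)|\le Ce^{-c|u|}.
\end{equation}

We claim that, if $\tau\ne-2$, then $z(u)$ is bounded away from $0$ for long
good arcs. Otherwise a limit gives an infinite simple ray $r$ which satisfies
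($*$) with the axis of $K$ as its vertical geodesic. Take a transversal of
length $\epsilon$ to a minimal lamination on which $r$ accumulates. At some
moment, two crossings of $r$ which are adjacent along the transversal have the
same direction. This is clear if $r$ spirals to a closed leaf. Otherwise some
crossing falls between two earlier ones, and the directions cannot alternate
both before and after that moment.

Follow $r$ to the later of the two crossings, move along the transversal to
the earlier one, and return along $r$. This gives an essential simple arc,
from $\infty$ to $\gamma\infty$ say. The element $\gamma$ carries a segment of
the lift of $r$, whose length tends to infinity as $\epsilon\to0$, close to
another such segment, preserving direction. By ($*$), $M=\rho(\gamma)$ does
the same, up to bounded distance, to the axis of $K$. So the complex distance
between that axis and its image tends to $0$; that is, $M_{12}M_{21}\to0$.
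Since $\tr[K,M]=2-(\kappa-\kappa^{-1})^2M_{12}M_{21}$, this contradicts
admissibility and proves the claim.

The claim and \eqref{half} give $|G(a)|\le Ce^{-c|a|}$ for good arcs. This
settles the pieces which are points. As $G$ is $H$-invariant and never zero,
it also proves the last assertion.

Now let $I=(u,v)$ be a corner with $m=m(I)$ large. By symmetry assume
$|u|\le|v|$. The distinct words $u^+=\beta_u^\infty$ and
$v^-=\alpha_v^\infty$ have periods and preperiods at most $|v|+C$. So their
common prefix has length at most $3|v|+C$, and Lemma \ref{short} gives
$|v|\ge cm$. A reduced word shares at least its first half with its infinite
power. Hence $\alpha_v$ and $u^+$ share a prefix $w$ of length at least $cm$.
By the claim and \eqref{half}, it is enough to show that
$|z(v)-z(u^+)|\le Ce^{-cm}$.

Fix a small $\epsilon>0$. If $|u|\ge\epsilon m$, then $\alpha_u$ and
$\alpha_v$ share a prefix of length proportional to $m$, and the estimate
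follows from ($*$) and \eqref{half}. If $|u|<\epsilon m$, write
$w=\beta_u^nw'$, with $n\ge0$ and $w'$ of length at most $C\epsilon m$. The
row vector $\xi=(1,-z(u^+))$ is bounded, and
$\xi\rho(\beta_u)=\lambda'^{-1}\xi$ with $|\lambda'|\ge1$. Writing
$\rho(w)o=(\zeta,y)$, we get
\[
y+|\zeta-z(u^+)|^2/y=\|\xi\rho(w)\|^2\le Ce^{C\epsilon m}.
\]
By ($*$), $y\le Ce^{-cm}$ and $|\zeta-z(v)|\le Cy$. These constants do not
depend on $\epsilon$, so the estimate follows when $\epsilon$ is small.
\end{proof}

\step{Step 5. Flowing along a ray.}
For $r\in\R/\Z$ define $V_r:\cC\to\cC$, of degree one, as follows. If $r$ lies
in a corner of a triangle of the system $(e,\sigma')$, and $e$ is the opposite
side, put $V_r(e,\sigma')=-\sigma'$. On all other systems put $V_r=0$. As
there is only one puncture, the sides of a triangle are distinct arcs. So
$\sigma'$ is a system with the same corner, which now belongs to a larger
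polygon. Hence $V_r^2=0$. Put $\Theta_r=1+\partial V_r+V_r\partial$. Then
\begin{equation}\label{homotopy}
\Theta_r^N=1+\partial D_r^N+D_r^N\partial,\qquad\text{where}\quad
D_r^N=\sum_{i<N}(1+V_r\partial)^iV_r .
\end{equation}
These maps are equivariant when mapping classes act on both $r$ and $\cC$.

\begin{lem}\label{flow}
For each system $\sigma$ there is a finite expansion
\[
\Theta_r^N\sigma=\sum_{\eta,I}n_N(\sigma;\eta,I)\,1_I(r)\,\eta
\]
over systems $\eta$ and their pieces $I$. The integers $n_N$ are uniformly
bounded, and vanish unless $|\eta|\le C_\sigma m(I)$. For $a\in\cA$, the chain
$\Theta_a^N\sigma$ is eventually constant. Its limit $\Theta_a^\infty\sigma$
is a combination of systems containing $a$.
\end{lem}

\begin{proof}
Both $\partial$ and $V_r$ preserve the span of the expressions $1_I(r)\eta$.
This gives the expansion.

If $r$ is an end of $\eta$, then $\Theta_r\eta=\eta$. If $r$ lies in a corner
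$I$ of $\eta$, then in every term of $\Theta_r\eta$ the piece containing $r$
is strictly smaller than $I$. To see this, let $e$ be the arc which cuts off a
triangle at $I$. A diagonal which does not subdivide $I$ cannot cross $e$. So,
modulo terms which subdivide $I$, $V_r$ is minus contraction with $e$, and
$\partial V_r+V_r\partial=-1$.

Suppose that $r$ lies in a corner $(u,v)$ of $\sigma'$, belonging to a polygon
with vertices $\infty,u,u_1,\dots,u_n,v$, where $n\ge1$. Then
\[
(1+V_r\partial)\sigma'=\sum_{d\ne e}V_r(d,\sigma').
\]
At most one term is non-zero. It has $d=(\infty,u_1)$ if $r\in(u,u_1)$, and
$d=(\infty,u_n)$ if $r\in(u_n,v)$. So $D_r^N\sigma$ is a signed sum of a
sequence of systems with strictly decreasing corners. These systems are
distinct. Each system is incident under $\partial$ to boundedly many others,
so \eqref{homotopy} bounds $n_N$.

Now let $r=a$ be an arc. We claim that every arc in this sequence is homotopic
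to a path with three parts: an initial segment of $a$, a segment of an arc of
$\sigma$, and a reversed initial segment of $a$. The outer parts may be empty.
For the inductive step, suppose the new arc is $(\infty,u_1)$. The vertical
lift of $a$ separates $u$ from $u_1$, so it crosses the lifted path
representing the side $(u,u_1)$. Since $a$ is simple, it crosses the middle
part. Following $a$ to that point, and then the path to $u_1$, proves the
claim.

So these systems, and the terms of their boundaries, have size at most
$C_\sigma|a|$. Apply this to $\sigma$ and to the terms of $\partial\sigma$,
with $a$ the shortest arc in $I$. By \eqref{homotopy} we get
$|\eta|\le C_\sigma m(I)$. For any arc $a$ the sequences are finite, since
their members are distinct and of bounded size. So $\Theta_a^N\sigma$
stabilizes. The limit is fixed by $\Theta_a$, which strictly shrinks corners.
Hence $a$ is an end of each of its terms.
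\end{proof}

\step{Step 6. The trace.}
Say that an equivariant map of $\cC$ has \emph{finite rank} if its image
involves finitely many orbits of systems. For such a map $\Psi$ of degree zero
put
\[
\operatorname{Tr}_H\Psi=\sum_{\sigma\bmod H}(-1)^{\deg\sigma}
\langle\Psi\sigma,\sigma\rangle .
\]
If $D$ has degree one and finite rank, then
$\operatorname{Tr}_H(\partial D+D\partial)=0$. Indeed the two traces are the
same finite sum over orbits of pairs of systems, with opposite signs.

We recall a standard consequence: \emph{if a chain map $\Psi$ of finite rank
induces the identity on $\Z$, then $H$ is of type FP and
$\operatorname{Tr}_H\Psi=\chi(H)$.} Such a $\Psi$ is homotopic to the identity
and factors through a finitely generated free subcomplex. So $\cC$ is
equivalent to a finite complex of finitely generated projective modules
\cite{Ran}. If $i,p$ are the equivalences, then $\Psi$, $\Psi ip$ and
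$p\Psi i$ have the same trace as the identity of that complex. This is the
alternating sum of the identity coefficients of its Hattori--Stallings ranks.
Now $H$ is residually finite \cite{Gr}. For such groups, the identity
coefficient of the rank of a projective module is the rank of its coinvariants
\cite{Bass}, as one sees from Swan's theorem in a finite quotient. So the
trace is $\chi(H)$.

In particular $\operatorname{Tr}_H\Phi=\chi(H)$. For $a\in\cA$, the chain map
$\Phi\Theta_a^\infty$ is $H_a$-equivariant. A system $\theta\sigma$, with
$\sigma\in\cS$, occurs in its image only if $\theta^{-1}a$ is good. By Lemma
\ref{decay} the map has finite rank over $H_a$. So $H_a$ is of type FP, and
\begin{equation}\label{local}
\chi(H_a)=\sum_{b\in Ha}w(b),\qquad\text{where}\quad
w(b)=\sum_{\sigma\in\cS}(-1)^{\deg\sigma}
\langle\Phi\Theta_b^\infty\sigma,\sigma\rangle .
\end{equation}

The matrix coefficients in \eqref{homotopy} are step functions of $r$. Compose
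\eqref{homotopy} with $\Phi$, apply $\psi$ to the coefficients, and take the
trace. Since $\psi$ is $H$-invariant, the two homotopy terms cancel as above.
For every $N$ we obtain
\begin{equation}\label{lef}
2\chi(H)\nu=\sum_{\sigma\in\cS}(-1)^{\deg\sigma}\sum_{\eta,I}
n_N(\sigma;\eta,I)\,\langle\Phi\eta,\sigma\rangle\,\psi(I).
\end{equation}
Only good $\eta$ contribute. By Lemmas \ref{Phi}, \ref{decay} and \ref{flow},
each term is at most $C|\eta|^Ce^{-c|\eta|}$, uniformly in $N$. This bound is
summable, because there are polynomially many systems of each size.

Let $N\to\infty$. A corner $I$ of $\eta$ contains an arc $a$ which is not an
end of $\eta$. Since $\Theta_a$ strictly shrinks corners and
$\Theta_a^N\sigma$ stabilizes, $n_N(\sigma;\eta,I)$ is eventually zero. For
$I=\{b\}$ it is eventually $\langle\Theta_b^\infty\sigma,\eta\rangle$.
Dominated convergence turns \eqref{lef} into the absolutely convergent
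identity
\[
2\chi(H)\nu=\sum_{b\in\cA}w(b)\,G(b).
\]
Grouping the terms by orbits and using \eqref{local} gives \eqref{maing}.
Every arc lies in a triangulation, on which $\Phi$ is non-zero. So every orbit
contains a good arc, and the unweighted series converges absolutely by Lemma
\ref{decay}.

\step{Step 7. The converse.}
Here (i) is vacuous. Since the terms tend to zero, arcs with bounded cuff
traces form finitely many orbits. So their cuff traces take finitely many
values. Fix finitely many simple closed curves whose traces determine a
character \cite{Luo}, and for each fix an arc having it as a cuff.

Let $\Pi$ be a pants decomposition with traces at most $L$. Its curves are
loxodromic and its pants are irreducible. So it is realized by an equivariant
pleated surface \cite{Bon}. This is a hyperbolic structure $R$, of fixed
boundary length, with $l_R\ge l_\rho$ and with equality on $\Pi$. By Mumford's
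compactness theorem, $\theta^{-1}R$ lies in a fixed compact set for some
mapping class $\theta$. The $\theta$-images of the chosen arcs have bounded
cuff traces. So $\rho\circ\theta$ has one of finitely many characters, and
$\theta$ lies in finitely many cosets of $H$. Finally $\theta^{-1}\Pi$ has
bounded length on the compact set, so it belongs to a finite list. This proves
(ii). \qed

\section{{\bf Geometric interpretations and examples}}

\begin{example}
Let $\phi$ come from a hyperbolic two-bridge link. It is discrete, and it is
preserved up to signs by a group generated by reflections in four Farey edges
\cite{LS}. This group is a free product of four groups of order two, so its
Euler characteristic is $-1$. A fundamental domain meets the circle in two
intervals $I_1,I_2$ and two points where $\phi=0$. Take a torsion-free,
orientation-preserving subgroup $H$ of finite index $n$ which fixes $\phi$.
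Each interior slope gives $n$ orbits, and each endpoint gives $n/2$. Dividing
\eqref{main} by $n$ recovers the identity of Lee and Sakuma:
\[
2\sum_{\operatorname{int}I_1\cup\operatorname{int}I_2}\frac1{1+e^{l}}
+\sum_{\partial I_1\cup\partial I_2}\frac1{1+e^{l}}=-1 .
\]
\end{example}

\begin{example}
Corollary \ref{cor} applies to every non-dihedral triple of Gaussian or
Eisenstein integers with $\mu\ne4$. For a case which can be checked by hand,
take $(1,1,z)$ with $z\ge4$ an integer, so that $\mu=z^2-z+2$. The cubes of
the twists about the two curves of trace $1$ change $\phi$ only by signs,
which do not affect $\psi$. The quotient of $T$ by the group they generate has
four vertices and five edges. There are two incoming edges, and each has
\[
e^{2\psi}=\frac{(z(z-1)+q-1)^2}{(z^2-\mu)((z-1)^2-\mu)}
=\frac{(1+q^{-1})^2}{4-\mu}=q^{-1}.
\]
Their weights are equal and add up to $-\nu$, in agreement with
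\eqref{finite}.
\end{example}

\begin{example}\label{dihedral}
The dihedral triple $(x,0,0)$ gives only the values $0$ and $\pm x$. So (c)
holds with $H$ of finite index in $\mathrm{PSL}(2,\Z)$. Then $\Omega_H$ is
empty and $\chi(H)<0$. Hence \eqref{main} fails for all but countably many
$x$.
\end{example}

\begin{example}
Let $\rho$ be the fibre group of a hyperbolic bundle with fibre $S$, and let
$H$ be generated by the monodromy. Then $\tau=-2$ and $\rho$ is admissible.
The bundle has finitely many closed geodesics of bounded length, and a curve
is disjoint from only finitely many $H$-translates of another. So (ii) holds.
All $H_a$ are trivial and $\chi(H)=0$, and \eqref{maing} is the vanishing
formula of \cite{AMS2}.
\end{example}

\end{document}
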